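# A short proof of Neretin's weak limit theorem for infinite $p$-adic integer matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin proved that in every unitary representation of $\mathrm{GL}(\infty,\mathbb Z_p)$ the block transpositions $\theta_j$ converge weakly to the projection onto the invariant vectors. His proof uses the classification theorems of Tsankov and Lieberman. We give a proof of under a page that uses only Mautner's argument and one $2\times2$ block matrix identity. We also give short proofs of the accompanying results: the orthogonal and symplectic versions, the multiplicativity theorem and the admissibility criterion.

## 1. The theorem and its background

Let $p$ be any prime and $\mathbb Z_p$ the ring of $p$-adic integers. For a vector $x$ over $\mathbb Z_p$, put $|x|=\max_i|x_i|$. Let $\mathcal A$ be the ring of $\mathbb N\times\mathbb N$ matrices over $\mathbb Z_p$ in which every row and every column tends to $0$. Let
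$$G=\mathrm{GL}(\infty,\mathbb Z_p)$$
be its group of invertible elements.

We give $G$ the metrizable group topology of [1, 2]: $g_N\to g$ if each row and each column of $g_N-g$ tends to $0$ in the norm $|\cdot|$. Let $U_{m,k}$ consist of the $g\in G$ whose first $m$ rows and first $m$ columns agree modulo $p^k$ with those of the identity. These open subgroups form a base of neighbourhoods of $1$.

We identify $h\in\mathrm{GL}(n,\mathbb Z_p)$ with $\operatorname{diag}(h,1_\infty)$, and put
$$
K=\bigcup_n \mathrm{GL}(n,\mathbb Z_p),\qquad
\theta_j=\begin{pmatrix}0&1_j&0\\1_j&0&0\\0&0&1_\infty\end{pmatrix}\in K .
$$
When a group $L$ acts unitarily on a Hilbert space $H$, we write $P_L$ for the orthogonal projection onto the $L$-fixed vectors.

The main result of [1] is the following.

> **Theorem** (Neretin [1, Lemma 1.1]). For every strongly continuous unitary representation $\rho$ of $G$, the operators $\rho(\theta_j)$ converge weakly to $P_G$.

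### Previous proofs

The proof in [1] has five steps.

1. It reduces the problem to the groups $\mathrm{GL}(\infty,\mathbb Z/p^k)$.
2. It shows that these groups are oligomorphic.
3. It uses Tsankov's classification of the representations of oligomorphic groups [4] to pass to quasiregular representations.
4. It invokes the analogous theorem for the full symmetric group $S(\infty)$, deduced from Lieberman's classification [5].
5. It shows that $S(\infty)$ and any open subgroup generate the whole group.

Neretin's later classification of the representations of $G$ for $p\ne2$ quotes this result [2, Proposition 2.1(a)], and notes that Tsankov's theorem enters through it. He returns to the subject in [3, §4], for finite fields and $p$-adic analogues. That treatment uses an auxiliary group of block diagonal unipotent matrices, and still draws on the representation theory of $S(\infty)$. I know of no earlier proof that avoids this theory.

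### What is new

The new contribution is the proof in Section 2. It uses no reduction modulo $p^k$, no decomposition of $\rho$, no generation lemma, and no result on representations of $S(\infty)$ or of any other group. In particular, it never has to show that $S(\infty)$-fixed vectors are $G$-fixed. The only theorem it quotes is that a bounded sequence in a Hilbert space has a weakly convergent subsequence.

The point is that conjugation by $\theta_j$ contracts each element of the dense subgroup $K$ to the identity.

Both tools are classical, and both are proved below. Lemma 1 is Mautner's argument [6], in the weak-limit form familiar from proofs of the Howe–Moore theorem [7]. The identity in Lemma 2 is a form of Whitehead's lemma from algebraic $K$-theory [8]. The use of weak limits to obtain multiplicativity theorems belongs to Olshanski's semigroup method [9].

Section 3 proves the other principal results of [1]. It is not needed for the Theorem.

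## 2. Proof of the Theorem

**Lemma 1.** *Let $\rho$ be a unitary representation of an abstract group $L$ on $H$. Let $\xi\in H$ and $t_j\in L$. If $\rho(t_j^{-1}ht_j)\xi\to\xi$ for every $h\in L$, then $\rho(t_j)\xi\to P_L\xi$ weakly.*

*Proof.* The sequence $\rho(t_j)\xi$ is bounded, so it suffices to show that every weak subsequential limit $v$ equals $P_L\xi$. For $h\in L$,
$$
\|\rho(h)\rho(t_j)\xi-\rho(t_j)\xi\|=\|\rho(t_j^{-1}ht_j)\xi-\xi\|\longrightarrow0 ,
$$
so $\rho(h)v=v$. Since $P_L\rho(t_j)=P_L$, we get $v=P_Lv=P_L\xi$. ∎

**Lemma 2.** *$K$ is dense in $G$.*

*Proof.* Let $g\in G$. Let $a$ and $b$ be the upper left $N\times N$ corners of $g$ and $g^{-1}$, and put
$$
g_N=\begin{pmatrix}a&1-ab\\ ba-1&2b-bab\end{pmatrix}
=\begin{pmatrix}1&0\\ b&1\end{pmatrix}
\begin{pmatrix}a&1\\ -1&0\end{pmatrix}
\begin{pmatrix}1&-b\\ 0&1\end{pmatrix}.
$$
The three factors are invertible for any $a$ and $b$, so $g_N\in\mathrm{GL}(2N,\mathbb Z_p)$. For $i,j\le N$, the equations $gg^{-1}=g^{-1}g=1$ give
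$$
(1-ab)_{ij}=\sum_{l>N}g_{il}\,(g^{-1})_{lj},\qquad
(1-ba)_{ij}=\sum_{l>N}(g^{-1})_{il}\,g_{lj}.
$$
Hence row $i$ of $g_N-g$ has norm at most $\max_{l>N}|g_{il}|$, and column $j$ has norm at most $\max_{l>N}|g_{lj}|$. For fixed $i$ and $j$, both bounds tend to $0$ as $N\to\infty$. So $g_N\to g$. ∎

**Proof of the Theorem.** If $h\in\mathrm{GL}(n,\mathbb Z_p)$ and $j\ge n$, then
$$\theta_j^{-1}h\,\theta_j=\operatorname{diag}(1_j,h,1_\infty). \tag{1}$$
This tends to $1$ in $G$. By continuity of $\rho$, Lemma 1 applies with $L=K$, $t_j=\theta_j$ and any $\xi$. Thus $\rho(\theta_j)\to P_K$ weakly. By Lemma 2, $P_K=P_G$. ∎

**Remark.** The proof does not use that $\mathbb Z_p$ is compact, local or commutative. It works verbatim over any ring with $1$ that is complete for a submultiplicative ultrametric norm bounded by $1$. With the trivial norm, it gives the Theorem for the unit group of the ring of row- and column-finite matrices over an arbitrary ring, such as $\mathbb Z/p^k$, $\mathbb Z$ or an infinite field.

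## 3. The accompanying results

### 3.1. Other groups

Let $\overline G$ be the unit group of the ring of matrices over $\mathbb Z_p$ whose rows tend to $0$, with the topology of row-wise convergence. The row estimate in Lemma 2 shows that $K$ is dense in $\overline G$. So the Theorem holds for $\overline G$ with the same proof. This is [1, Corollary 1.2].

For the orthogonal and symplectic groups, let $\Omega$ be either the identity matrix or $\operatorname{diag}(J,J,\dots)$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Put
$$\Gamma=\{g\in G: g^t\Omega g=\Omega\}.$$

**Proposition 3** ([1, §1.3]). *The Theorem holds for $\Gamma$, with $j$ even in the symplectic case. The prime $p=2$ is allowed.*

*Proof.* Let $\mathcal I$ be the set of matrices that, for every $k$, have only finitely many nonzero entries modulo $p^k$. It is a two-sided ideal of $\mathcal A$. Hence $L=\Gamma\cap(1+\mathcal I)$ is a group, and it contains the relevant $\theta_j$.

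For $h\in L$, formula (1) read modulo each $p^k$ shows that $\theta_j^{-1}h\theta_j\to1$. By Lemma 1, it remains to show that $L$ is dense in $\Gamma$. We use a block version of Householder's reflection.

For a matrix $x$ with even or infinite dimensions, put $x^*=\Omega^{-1}x^t\Omega$, using corners of $\Omega$ of the appropriate sizes. Then $x^{**}=x$ and $(xy)^*=y^*x^*$, and $\Gamma=\{g\in G:g^*=g^{-1}\}$.

Fix $g\in\Gamma$ and an even $m$. Let $E$ be the matrix formed by the first $m$ columns of the identity, so that $E^*=E^t$. For even $N\ge m$ put
$$Y=gE,\qquad Z=\theta_NE,\qquad D=Z-Y,\qquad T=1-Y^*Z .$$
The matrix $Y^*Z$ consists of columns $N+1,\dots,N+m$ of $Y^*=E^tg^{-1}$. Choose $N$ so large that it vanishes modulo $p$. Then $T\in\mathrm{GL}(m,\mathbb Z_p)$. Since $Y^*Y=Z^*Z=1$,
$$D^*Z=T,\qquad D^*D=T+T^* .$$

Put $r=1-DT^{-1}D^*\in1+\mathcal I$. Then $rZ=Z-D=Y$, and
$$
rr^*=1-D\bigl[T^{-1}+(T^*)^{-1}-T^{-1}(T+T^*)(T^*)^{-1}\bigr]D^*=1 .
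$$
Likewise $r^*r=1$, so $r\in L$.

The element $u=g^{-1}r\theta_N\in\Gamma$ satisfies $uE=E$. Hence also $E^tu=(u^{-1}E)^*=E^t$. Thus $r\theta_N\in L\cap gU_{m,k}$ for every $k$. Since $m$ can be arbitrarily large, $L$ is dense. ∎

### 3.2. Multiplicativity

Let $K^m\subset K$ be the subgroup of matrices of the form $\operatorname{diag}(1_m,*)$. In a given representation, let $H_m$ be the space of $K^m$-fixed vectors and $P_m$ the projection onto it. Put $\theta_j^{[\beta]}=\operatorname{diag}(1_\beta,\theta_j)$.

Embed $K$ diagonally in the product $\widetilde G$ of finitely many copies of $\bigcup_n\mathrm{GL}(n,\mathbb Q_p)$. The product of double cosets $K^\alpha g_1K^\beta$ and $K^\beta g_2K^\gamma$ is defined in [1] as $K^\alpha g_1\theta_j^{[\beta]}g_2K^\gamma$ for large $j$. The multiplicativity theorem is therefore the following statement. We prove it without any continuity or admissibility assumption.

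**Proposition 4** ([1, Theorem 2.1]). *Let $\rho$ be a unitary representation of the abstract group $\widetilde G$. Let $g_1,g_2\in\widetilde G$ and $\alpha,\beta,\gamma\ge0$. For all large $j$,*
$$
P_\alpha\,\rho(g_1)\,P_\beta\,\rho(g_2)\,P_\gamma=P_\alpha\,\rho\bigl(g_1\theta_j^{[\beta]}g_2\bigr)\,P_\gamma . \tag{2}
$$

*Proof.* Choose $m\ge\alpha,\beta,\gamma$ such that all components of $g_1$ and $g_2$ lie in $\mathrm{GL}(m,\mathbb Q_p)$. Then $K^m$ commutes with $g_1$ and $g_2$. In particular, $\eta=\rho(g_2)\xi$ lies in $H_m$ for every $\xi\in H_\gamma$.

By (1), the conjugate of any $h\in K^\beta$ by $\theta_j^{[\beta]}$ lies in $K^m$ for large $j$, and so fixes $\eta$. Lemma 1 with $L=K^\beta$ gives $\rho(\theta_j^{[\beta]})\eta\to P_\beta\eta$ weakly. Thus the right side of (2) converges weakly to the left side.

It remains to check that the right side is constant for $j\ge m$. For such $j$, the permutation $\theta_j^{[\beta]}$ fixes $1,\dots,\beta$ and moves $\beta+1,\dots,m$ beyond $m$. Any two finitely supported permutations with these properties differ by left and right multiplication by permutations in $K^m$. Those factors commute with $g_1$ and $g_2$, and are absorbed by $P_\alpha$ and $P_\gamma$. ∎

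### 3.3. Admissibility

The proof of the next statement in [1, §4] uses normal forms for double cosets and a comparison of metrics on double coset spaces. One block factorization suffices.

**Proposition 5** ([1, Lemma 1.3]). *Let $\rho$ be a unitary representation of $K$ on $H$ that is strongly continuous on each $\mathrm{GL}(n,\mathbb Z_p)$. Then $\rho$ extends to a strongly continuous unitary representation of $G$ if and only if $\bigcup_mH_m$ is dense in $H$.*

*Proof.* For $\xi\in H$ put $\ell(g)=\|\rho(g)\xi-\xi\|$. Then $\ell(gh)\le\ell(g)+\ell(h)$.

Suppose that $\rho$ extends. Given $\xi$ and $\varepsilon>0$, we have $\ell\le\varepsilon$ on some $K^m$. The closed convex hull of $\rho(K^m)\xi$ has a unique vector of least norm. This vector lies in $H_m$ and is within $\varepsilon$ of $\xi$. So $\bigcup_m H_m$ is dense.

Conversely, suppose that $\bigcup_m H_m$ is dense. Let $\xi\in H_m$ and $\varepsilon>0$, so that $\ell=0$ on $K^m$. Choose $k\ge1$ such that $\ell\le\varepsilon$ on
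$$C=\{x\in\mathrm{GL}(2m,\mathbb Z_p):x\equiv1 \bmod p^k\}.$$
Let $g\in K\cap U_{m,k}$. Regard it as a finite matrix of size at least $2m$, and write it in blocks with upper left block of size $m$:
$$
g=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}a&0\\c&1\end{pmatrix}
\begin{pmatrix}1&0\\0&d-ca^{-1}b\end{pmatrix}
\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix}.
$$
Here $a\equiv1$, $b\equiv0$ and $c\equiv0$ modulo $p^k$. In particular $a$ is invertible, and the middle factor lies in $K^m$.

Since $c$ has $m$ columns, row reduction over $\mathbb Z_p$ gives an invertible $u$ such that $uc$ vanishes below row $m$. Conjugation by $\operatorname{diag}(1_m,u)\in K^m$ therefore carries the first factor into $C$. Column reduction of $a^{-1}b$ does the same for the third factor. Hence
$$\ell\le2\varepsilon\quad\text{on }K\cap U_{m,k}.$$
Such vectors $\xi$ are dense, so $\rho$ is strongly continuous on $K$ for the topology induced by $G$.

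Finally, given $g\in G$, use Lemma 2 to choose $g_N\in K$ with $g_N\to g$. Then $g_M^{-1}g_N\to1$ as $M,N\to\infty$, so $\rho(g_N)\xi$ is Cauchy for every $\xi\in H$. The strong limit $\rho(g)$ is an isometry that does not depend on the chosen sequence. It is multiplicative in $g$, and hence unitary. Any bound for $\ell$ on $K\cap U_{m,k}$ passes by density to the open subgroup $U_{m,k}$. So the extension is strongly continuous. ∎

## References

[1] Yu. A. Neretin, *On the group of infinite $p$-adic matrices with integer elements*, Zap. Nauchn. Sem. POMI 468 (2018), 105–125; arXiv:1906.05318.

[2] Yu. A. Neretin, *Description of unitary representations of the group of infinite $p$-adic integer matrices*, Represent. Theory 25 (2021), 606–643; arXiv:1906.09440.

[3] Yu. A. Neretin, *Groups $\mathrm{GL}(\infty)$ over finite fields and multiplications of double cosets*, arXiv:2002.09969.

[4] T. Tsankov, *Unitary representations of oligomorphic groups*, Geom. Funct. Anal. 22 (2012), 528–555.

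[5] A. Lieberman, *The structure of certain unitary representations of infinite symmetric groups*, Trans. Amer. Math. Soc. 164 (1972), 189–198.

[6] F. I. Mautner, *Geodesic flows on symmetric Riemann spaces*, Ann. of Math. 65 (1957), 416–431.

[7] R. Howe and C. C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. 32 (1979), 72–96.

[8] J. Milnor, *Introduction to Algebraic $K$-Theory*, Ann. of Math. Studies 72, Princeton University Press, 1971.

[9] G. I. Olshanski, *On semigroups related to infinite-dimensional groups*, in: Topics in Representation Theory, Adv. Soviet Math. 2, Amer. Math. Soc., 1991, 67–101.
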